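\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wX}{\widetilde X}
\newcommand{\wY}{\widetilde Y}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\tr}{tr}

\title[Quotients of non-products]
{Quotients of cubical non-products by attaching a single cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
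Arenas, Jankiewicz and Wise proved that the fundamental group of a compact
non-product nonpositively curved cube complex has a proper quotient of the same
kind. We give a short proof: thicken the complex, attach one cube, and check the
link condition.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The infinite simple groups of Burger and Mozes~\cite{BM97} are fundamental groups
of compact square complexes covered by products of trees. Arenas, Jankiewicz and
Wise~\cite{AJW} showed that without a product there are always cubulated
quotients. In their terminology, a connected nonpositively curved cube complex $X$
is a \emph{non-product} when $\pi_1X$ is neither trivial nor cyclic, and no
$\pi_1X$-invariant convex subcomplex of $\wX$ splits as a product of two unbounded
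cube complexes.

The purpose of this paper is to give an elementary proof of their theorem
\cite[Thm~1.1 and Rem~1.2]{AJW}.

\begin{thm}\label{thm:intro}
Let $X$ be a finite-dimensional non-product and let $G=\pi_1X$. If $X$ is not
compact, assume that $G$ fixes no point at infinity of $\wX$. Then some nontrivial
proper quotient of $G$ is the fundamental group of a non-product $\bar X$, which
is compact whenever $X$ is. Any given finite set of nontrivial elements of $G$ can
be kept nontrivial in the quotient.
\end{thm}

\begin{rem}
The assumption about points at infinity does not appear in the statement
in~\cite{AJW}. It is used in the proof there, through \cite[Prop~3.4]{AJW}, and is
asserted in \cite[\S2.2]{AJW} to hold automatically. For non-compact $X$ it need
not hold, and the theorem is false without it: Section~\ref{sec:example} describes
a locally finite $3$-dimensional non-product such that every proper quotient of
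its fundamental group is a torsion group.
\end{rem}

The proof in~\cite{AJW} forms a cubical small-cancellation quotient, equips it
with walls, and then studies the dual cube complex. This takes disc diagrams, the
$B(6)$ condition, a properness criterion, an analysis of wall-triangles, and a
cocompactness theorem for relatively hyperbolic groups. We use none of these, and
instead write $\bar X$ down.

A loop of length $2n$ can be killed by gluing an $n$-cube along it, with antipodal
edges parallel. This can destroy nonpositive curvature, because the cube fills in
corners that are shared with squares of $X$ or with other parts of the loop. So we
first thicken $X$, without changing $\pi_1X$, by making hyperplanes cross when they
meet the loop near each other. The corners left for the cube to fill then involve
hyperplanes that are far apart along the loop. By small cancellation such a corner
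is shared with nothing, and Gromov's link condition follows. In outline:
\smallskip
\begin{center}
$X$ is a non-product as in Theorem~\ref{thm:intro}\\
$\Downarrow$\\
some element of $\pi_1X$ shifts a chain of strongly separated hyperplanes\\
$\Downarrow$\\
$X$ contains a long loop with short pieces\\
$\Downarrow$\\
a thickening of $X$ with one cube attached is nonpositively curved.
\end{center}
\smallskip

The first implication is due to Caprace and Sageev~\cite{CS11} and, as
in~\cite{AJW}, involves passing to the essential core. The others are the content
of the next theorem. For oriented hyperplanes, write $U\ll V$ if
$V^+\subsetneq U^+$ and no hyperplane crosses both $U$ and $V$. Pseudographs and
the $C'(\alpha)$ condition are recalled in Section~\ref{sec:pseudographs}.

\begin{thm}\label{thm:main}
Let $X$ be a connected nonpositively curved cube complex, of any dimension, with
$G=\pi_1X$ not cyclic. Suppose that $U\ll aU$ for some $a\in G$ and some oriented
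hyperplane $U$ of $\wX$. Let $\alpha>0$ and let $S\subset G-\{1\}$ be finite.
Then there is a local isometry $Z\to X$ of a rank~$1$ pseudograph such that:
\begin{enumerate}
\item\label{main:sc} $\langle X\mid Z\rangle$ satisfies $C'(\alpha)$;
\item\label{main:npc} $\bar G=G/\nclose{\pi_1Z}$ is the fundamental group of a
nonpositively curved cube complex $\bar X$, which is compact if $X$ is;
\item\label{main:survive} no element of $S$ becomes trivial in $\bar G$;
\item\label{main:nonproduct} $\bar X$ is a non-product.
\end{enumerate}
\end{thm}

The hypothesis holds when $X$ receives a superconvex rank~$2$ pseudograph
(Lemma~\ref{lem:pseudograph}). So Theorem~\ref{thm:main} also contains the second
main result of Arenas, Jankiewicz and Wise \cite[Thm~1.4]{AJW}.

\subsection*{Organization}
Section~\ref{sec:cubes} introduces chains of hyperplanes and reduces
Theorem~\ref{thm:intro} to Theorem~\ref{thm:main}. Section~\ref{sec:relator}
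chooses the relator, Section~\ref{sec:thick} thickens $X$, and
Section~\ref{sec:cubulating} attaches the cube. Section~\ref{sec:nonproduct} shows
that the result is a non-product and finishes the proof. Section~\ref{sec:example}
gives the non-compact example and is independent of the rest.

\subsection*{Related work}
Proper quotients of these groups are also supplied by acylindrical hyperbolicity
\cite{DGO17,Hull16}, but without cubulations. Before~\cite{AJW}, small-cancellation
quotients had been cocompactly cubulated for free groups by Wise~\cite{Wise04}, for
free products of cubulated groups by Martin and Steenbock~\cite{MS17} (see
also~\cite{JW22}), and for hyperbolic cubulated groups by Wise's
theory~\cite{Wise21}, as in~\cite{Arenas24,FW24}.

Several ingredients below have earlier sources. The antipodal pairing comes
from~\cite{Wise04}. Replacing each $2n$-gon by an $n$-cube is the approach to
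$C'(\frac14)$--$T(4)$ groups of Brady and McCammond and of Wise; see
\cite{McC09,Wise04}. Our thickening is a variant of Hagen's
recubulation~\cite{Hagen14}, which makes osculating hyperplanes cross. Strong
separation and the idea of Lemma~\ref{lem:gate} are due to Behrstock and
Charney~\cite{BC12}. Lemma~\ref{lem:E} is a cubical form of a standard property of
WPD elements~\cite{BF02}, and the relator is a word of the kind used by
Rips~\cite{Rips82}; compare \cite{Hull16,Arenas24,AJW}. What this paper adds is the
observation that thickening first removes the need for any $T(4)$ condition, over
an arbitrary cube complex.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CAT(0) cube complexes}\label{sec:cubes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conventions}
Throughout, $G=\pi_1X$ acts freely on $\wX$. Distances and geodesics are
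combinatorial unless stated otherwise, and a \emph{line} is a bi-infinite
geodesic. A hyperplane $U$ has a carrier $N(U)$ and two \emph{sides}, the
components of $\wX-U$. It is \emph{oriented} when these are labelled $U^-$ and
$U^+$. We use the following standard facts without comment; see
\cite{Sageev95,Roller98,Wise21}, and \cite{Leary13} for infinite dimension.
\begin{itemize}
\item A vertex $x$ has a unique nearest vertex in a convex subcomplex $C$, its
\emph{gate}, which lies on a geodesic from $x$ to any vertex of $C$. A hyperplane
separating the gates of $x$ and $y$ also separates $x$ and $y$.
\item The distance between two convex subcomplexes is the number of hyperplanes
separating them. Convex subcomplexes have the Helly property. A path and its convex
hull are crossed by the same hyperplanes.
\item Two edges at a vertex that are dual to crossing hyperplanes span a square.
Crossing hyperplanes that both cross a convex subcomplex cross inside it.
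\item A local isometry lifts to a convex embedding of universal covers.
\item A group of automorphisms with a bounded orbit fixes a point~\cite{Ger98}.
In particular $G$ is torsion-free, so its virtually cyclic subgroups are cyclic.
\end{itemize}

\subsection{Chains}

\begin{lem}\label{lem:gate}
To each pair $U\ll V$ one can equivariantly assign a vertex
$p(U,V)\in U^+\cap V^-$ that lies on a geodesic from any vertex of $U^-$ to any
vertex of $V^+$. In particular, it lies in every convex subcomplex crossed by both
$U$ and $V$.
\end{lem}

\begin{proof}
A hyperplane separating the gates in $V^+$ of two vertices of $U^-$ would cross both
$U$ and $V$. So all vertices of $U^-$ have the same gate. A geodesic from $U^-$ to
this gate ends with the edge dual to $V$, and we let $p(U,V)$ be the other endpoint
of that edge.
\end{proof}

A \emph{chain} is a bi-infinite sequence $\cdots\ll U_0\ll U_1\ll\cdots$. The members
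of a chain that meet a given connected set are consecutive. Consequently
\emph{each hyperplane meets at most one member}. Put $p_k=p(U_{k-1},U_k)$. By
Lemma~\ref{lem:gate}, $p_k$ lies on a geodesic from $p_i$ to $p_j$ whenever
$i<k<j$. So joining each $p_k$ to $p_{k+1}$ by a geodesic produces a line, which we
call a \emph{spine}. If an element of $G$ shifts the chain, we choose the spine to be
invariant under it.

\begin{lem}\label{lem:shadow}
Suppose that $\dist(p_k,p_{k+1})\le D$ for all $k$, and let $(H_i)_{i\in\Z}$ be
the hyperplanes dual to the consecutive edges of a spine. Let $\Omega$ be a connected
set meeting at most $M$ members of the chain. If $H_i$ and $H_j$ both meet
$\Omega$, then $|i-j|\le D(M+4)$.
\end{lem}

\begin{proof}
The connected set $H_i\cup\Omega\cup H_j$ meets at most $M+2$ members. It meets
each member that crosses the spine between the $i$th and $j$th edges, and there are
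at least $|i-j|/D-2$ of these.
\end{proof}

\subsection{Chains in non-products}
An action on a CAT(0) cube complex is \emph{essential} if an orbit goes arbitrarily
deep into each side of each hyperplane. The complex is \emph{irreducible} if it is
not a nontrivial product. We need three results of Caprace and Sageev about a group
acting without a fixed point on a finite-dimensional CAT(0) cube complex.
\begin{enumerate}
\item[(a)] If the action is cocompact or has no fixed point at infinity, then it is
essential on an unbounded invariant convex subcomplex of the cubical subdivision,
the \emph{essential core} \cite[Prop~3.5]{CS11}.
\item[(b)] If the complex is irreducible and the action is essential with no fixed
point at infinity, then there are hyperplanes $U\ll V$ and an element $a$ with
$aU^+\subsetneq V^+$ \cite[Prop~5.1 and Double Skewering Lemma]{CS11}.
\item[(c)] If the complex is irreducible and locally finite and the action is
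essential and cocompact, then some element is a contracting isometry
\cite[Thm~6.3]{CS11}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:intro}, given Theorem~\ref{thm:main}]
The smallest subcomplex of $\wX$ containing the essential core is convex and
invariant, and is the product of the core with a cube, possibly a point. The core
has no bounded factor other than a point, and $X$ is a non-product, so the core is
irreducible. Replace $\wX$ by the core. This preserves compactness of $X$.

We check that $G$ has no fixed point at infinity when $X$ is compact. Let $c$ be a
contracting isometry, given by~(c), and let $x$ lie on a CAT(0) axis of $c$. The only
points at infinity fixed by $c$ are the ends of the axis. Suppose $G$ fixes one, say
the attracting end. For $f\in G$, the elements $c^{-k}fc^k$ with $k\ge0$ move $x$ a
bounded amount, so two of them coincide. Thus $f$ commutes with a nontrivial power
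of $c$, and carries the axis to a parallel line. As $c$ is contracting, such lines
stay uniformly close to the axis. Hence $\langle c\rangle$ has finite index, and
$G$ is cyclic, a contradiction.

So (b) applies in all cases. A hyperplane crossing $U$ and $aU$ would cross $V$, so
$U\ll aU$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Pseudographs}\label{sec:pseudographs}
This subsection is needed only for the comparison with \cite[Thm~1.4]{AJW}.
A \emph{rank~$r$ pseudograph} is a compact nonpositively curved cube complex $Z$
with contractible immersed hyperplanes and with $\pi_1Z$ free of rank $r$. Given a
local isometry $Z\to X$, the \emph{cone-pieces} are the intersections
$\widetilde Z\cap f\widetilde Z$ with $f\widetilde Z\ne\widetilde Z$. The
\emph{wall-pieces} are the intersections $\widetilde Z\cap N(W)$, where $W$ is a
hyperplane not crossing $\widetilde Z$. The presentation $\langle X\mid Z\rangle$ is
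$C'(\alpha)$ if all pieces have diameter less than $\alpha$ times the length of a
shortest essential loop in $Z$. We take \emph{superconvex} to mean that the
wall-pieces have bounded diameter. This is the form in which the condition is used
in~\cite{AJW}; see Definition~3.1 and Lemma~5.1 there.

\begin{lem}\label{lem:pseudograph}
If $Z\to X$ is a superconvex rank~$2$ pseudograph, then $X$ satisfies the
hypothesis of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
The group $G$ contains $\pi_1Z$, so it is not cyclic. The hyperplanes of
$\widetilde Z$ are compact and fall into finitely many orbits, so some $\beta$
bounds the diameter of $\widetilde Z\cap N(W)$ for \emph{all} hyperplanes $W$.
Take a nontrivial element of $\pi_1Z$ and a hyperplane $U$ transverse to its CAT(0)
axis in $\widetilde Z$. For a suitable high power $a$ of this element,
$aU^+\subsetneq U^+$, and $\widetilde Z\cap N(U)$ is at distance more than $\beta$
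from $\widetilde Z\cap N(aU)$.

Suppose some $W$ crosses $U$ and $aU$, and choose it with $N(W)$ nearest to
$\widetilde Z$. A hyperplane separating $N(W)$ from $\widetilde Z$ would be a nearer
choice, so $N(W)$ meets $\widetilde Z$. By the Helly property,
$\widetilde Z\cap N(W)$ meets both $N(U)$ and $N(aU)$, which is impossible. Thus
$U\ll aU$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small-cancellation via a chain}\label{sec:relator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here to the end of Section~\ref{sec:nonproduct}, we let $X$, $G$, $a$ and $U$
be as in Theorem~\ref{thm:main}. Let $A$ be an $a$-invariant spine of the chain
$(a^kU)$. It passes through $p=p(U,aU)$, and $a$ translates it by
$L=\dist(p,ap)\ge1$. Only finitely many hyperplanes separate a given vertex from
$p$, so each vertex lies in $a^{-k}U^+\cap a^kU^-$ for all large $k$. Let $E\le G$ be
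the stabilizer of $\hull(A)$.

\subsection{A second element}

\begin{lem}\label{lem:E}
The group $E$ is cyclic. There is an integer $B$ such that, for $f\notin E$, the
line $fA$ crosses at most $B$ of the hyperplanes $a^kU$.
\end{lem}

\begin{proof}
Each vertex of $\hull(A)$ has an $\langle a\rangle$-translate in $U^+\cap aU^-$. By
Lemma~\ref{lem:shadow}, only finitely many of the hyperplanes crossing $A$ meet this
region. So $\hull(A)$ has a finite number $b$ of $\langle a\rangle$-orbits of
vertices. Since $E$ acts freely, $[E:\langle a\rangle]\le b$, and $E$ is cyclic.

Put $B=b+1$, and suppose $fA$ crosses $b+2$ of the $a^kU$. By Lemma~\ref{lem:gate},
$f\hull(A)$ contains $b+1$ of the vertices $a^kp$. Two of them lie in the same
$\langle faf^{-1}\rangle$-orbit, so $a^i=fa^jf^{-1}$ for some $i,j\ne0$. Then $fA$
is $a^i$-invariant, so it crosses every $a^kU$. Hence $f\hull(A)$ contains every
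$a^kp$, and so contains $\hull(A)$. The same reasoning applies to the
$a^j$-invariant line $f^{-1}A$. Thus $f\in E$.
\end{proof}

\begin{lem}\label{lem:t}
There is $t\in G-E$ with $U\ll tU$. It does not commute with $a$.
\end{lem}

\begin{proof}
Since $G$ is not cyclic, there is $s\notin E$. By Lemma~\ref{lem:E}, for large $k$
we have $sA\subset a^{-k}U^+$ and $A\subset V^-$, where $V=sa^kU$. Consider the two
hyperplanes $a^{-k-1}U$ and $a^{-k}U$. The side $V^-$ meets both sides of each, along
$A$. The side $V^+$ meets the positive side of each, along $sA$. If $V^+$ met
$a^{-k-1}U^-$, then $V$ would cross both hyperplanes. So
$V^+\subset a^{-k-1}U^+$. As $V\ll sa^{k+1}U$, it follows that
$a^{-k-1}U\ll sa^{k+1}U$. Take $t=a^{k+1}sa^{k+1}$. If $t$ commuted with $a$, then
$tA$ would be $a$-invariant and would cross the whole chain, contrary to
Lemma~\ref{lem:E}.
\end{proof}

\subsection{The relator}

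\begin{defn}\label{def:track}
Fix $\rho\ge8$. Suppose $g\in G$ translates a line $\ell$ by an even distance
$2n>0$. Let $(H_i)_{i\in\Z}$ be the hyperplanes dual to the consecutive edges of
$\ell$, numbered and oriented in the direction of translation, so that
$gH_i=H_{i+2n}$. A \emph{track} is a hyperplane, a translate of $A$, a geodesic of
length at most $\rho$, or a line $f\ell$ with $f\notin\langle g\rangle$.
\end{defn}

\begin{prop}\label{prop:relator}
There exist such $g$ and $\ell$, and an integer $R$ with $1\le R\le n/\rho$, for which:
\begin{equation}\tag{SC}\label{SC}
\text{if $H_i$ and $H_j$ both meet a connected union of at most three tracks, then }
|i-j|\le R.
\end{equation}
\end{prop}

\begin{proof}
Let $q>B$ and $m\ge\rho$ be even integers, to be chosen in that order. Set
\[
g=a^{q}t\,a^{2q}t\cdots a^{mq}t .
\]
Put $k_i=iq$ for $1\le i\le m$, and extend this sequence $m$-periodically to $\Z$.
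Define $u_1=1$ and $u_{i+1}=u_ia^{k_i}t$, so that $u_{i+m}=gu_i$. As $U\ll aU$ and
$U\ll tU$, the \emph{blocks}
\[
\B_i=(u_iU,\ u_iaU,\ \dots,\ u_ia^{k_i}U)
\]
concatenate to a chain, which $g$ shifts. Let $\ell$ be a $g$-invariant spine. Any
three consecutive members form a translate of $(s^{-1}U,U,s'U)$ with
$s,s'\in\{a,t\}$. So Lemma~\ref{lem:shadow} holds with an integer $D$ independent of
$q$ and $m$. The translation length of $g$ is at least
$k_1+\dots+k_m\ge qm^2/2$. It is even, because the $1$-skeleton of $\wX$ is bipartite
and each of $a,t$ occurs an even number of times in $g$.

For $u\in G$, let $\Sigma(u)$ be the set of hyperplanes crossing both $uA$ and $\ell$.
It depends only on $uE$. We will recognize a block by the size of this set.

\smallskip
\textbf{Step 1.} \emph{There is a constant $C$, independent of $q$ and $m$, such
that:}
\begin{enumerate}
\item[(i)] \emph{if $uE$ is none of the cosets $u_iE$, then $|\Sigma(u)|\le C$;}
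\item[(ii)] \emph{$|\Sigma(u_i)|$ differs from $Lk_i$ by at most $C$;}
\item[(iii)] \emph{if a line $\lambda$ crosses all members of
$\B_{i-1},\B_i,\B_{i+1}$, then the hyperplanes crossing both $u_iA$ and $\lambda$
are exactly those of $\Sigma(u_i)$.}
\end{enumerate}

Each block has at least $B+2$ members. By Lemma~\ref{lem:E}, $uA$ crosses at most $B$
members of $\B_i$ unless $uE=u_iE$. In case~(i), $uA$ therefore crosses at most $2B$
members of the chain, and Lemma~\ref{lem:shadow} bounds $|\Sigma(u)|$.

Since $t\notin E$, consecutive cosets $u_iE$ are distinct. So $u_iA$ crosses all of
$\B_i$, at most $B$ members of each neighboring block, and no other members. Let
\[
V=u_it^{-1}a^{-B-1}U\in\B_{i-1}
\qquad\text{and}\qquad
W=u_ia^{k_i}ta^{B+1}U\in\B_{i+1}.
\]
Each of these is separated from $u_iA$ by another member of the chain. So a
hyperplane $K$ crossing $u_iA$ lies in $V^+\cap W^-$. A line $\lambda$ as in~(iii)
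has one end in $V^-$ and the other in $W^+$. Thus $K$ crosses $\lambda$ if and only if
$K$ separates $V^-$ from $W^+$. This condition does not involve $\lambda$, which
proves~(iii).

Fix vertices $y\in t^{-1}a^{-B-1}U^-$ and $z\in ta^{B+1}U^+$. We have just seen that
$\Sigma(u_i)$ consists of the hyperplanes that cross $u_iA$ and separate $u_iy$ from
$u_ia^{k_i}z$. With $p$ in place of both $y$ and $z$ there would be exactly $Lk_i$
such hyperplanes. The two counts differ by at most $\dist(p,y)+\dist(p,z)$, which
proves~(ii).

\smallskip
Now fix $q>\max\{B,2C\}$.

\smallskip
\textbf{Step 2.} \emph{If $f\ell$ crosses all members of $\B_{i-1},\B_i,\B_{i+1}$,
then $f\in\langle g\rangle$.}

By (iii), $\Sigma(u_i)=f\Sigma(f^{-1}u_i)$. Comparing sizes using (i) and (ii) gives
$f^{-1}u_iE=u_jE$ for some $j$ with $k_j=k_i$. So $j=i+rm$ for some $r$, and
$\Sigma(f^{-1}u_i)=g^r\Sigma(u_i)$. Hence $fg^r$ permutes the finite set
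$\Sigma(u_i)$. A positive power of $fg^r$ preserves the oriented hyperplanes $u_iU$
and $u_iaU$, so it fixes $u_ip$ and is trivial. As $G$ is torsion-free, $f=g^{-r}$.

\smallskip
\textbf{Step 3.} By Step~2, a line $f\ell$ with $f\notin\langle g\rangle$ meets at
most four blocks. By the proof of Step~1, a translate of $A$ meets at most three. So
every track meets at most $M=4(qm+1)$ members of the chain, and
Lemma~\ref{lem:shadow} gives \eqref{SC} with $R=D(3M+4)$. This is linear in $m$,
whereas $2n\ge qm^2/2$. Thus $R\le n/\rho$ for large $m$.
\end{proof}

We fix $g$, $\ell$, $n$ and $R$ as in Proposition~\ref{prop:relator}. Note that
$n\ge8R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thickening}\label{sec:thick}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A pair of distinct hyperplanes is \emph{close} if it has the form $\{fH_i,fH_j\}$ with
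$f\in G$ and $|i-j|\le R$. It is a \emph{far pair of $f\ell$} if it has this form with
$|i-j|>R$. By \eqref{SC}, the hyperplanes of a far pair of $f\ell$ are disjoint, and
they both cross $f'\ell$ only if $f'\in f\langle g\rangle$. In particular a far pair is
not close.

A hyperplane separating a close pair $\{fH_i,fH_j\}$ is $fH_k$ for some $k$ between
$i$ and $j$. So there are fewer than $R$ such hyperplanes, and each is close to both
members of the pair.

\begin{construction}[The thickening]\label{con:thick}
Order the sides of hyperplanes by strict inclusion, and then delete all relations
between sides of close hyperplanes. By the last observation, what remains is still
transitive, and complementation reverses it. Let $\wX'$ be the CAT(0) cube complex
that Sageev's construction associates to this partial order
\cite{Sageev95,Roller98}.

Explicitly, a vertex of $\wX'$ is a choice of one side of each hyperplane of $\wX$
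such that:
\begin{enumerate}
\item any two chosen sides intersect, unless their hyperplanes are close;
\item the choice differs from that made by a vertex of $\wX$ at only finitely many
hyperplanes.
\end{enumerate}
The distance between two vertices is the number of hyperplanes at which they differ.
A set of edges at a vertex spans a cube exactly when any two of the corresponding
hyperplanes cross in $\wX$ or are close. Thus $G$ acts on $\wX'$, the inclusion
$\wX\subset\wX'$ is equivariant and preserves distances, and we may give the
hyperplanes of the two complexes the same names.
\end{construction}

\begin{lem}\label{lem:thick}
The group $G$ acts freely on $\wX'$, so $X'=G\backslash\wX'$ is nonpositively curved
with $\pi_1X'=G$. If $X$ is compact, then so is $X'$.
\end{lem}

\begin{proof}
An element that fixes a point of $\wX'$ has bounded orbits in $\wX$. So it fixes a
point of $\wX$, and is trivial.

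Suppose $X$ is compact. Let $v$ be a vertex of $\wX'$, and let $x$ be a nearest vertex
of $\wX$. Then $v$ and $x$ agree at each hyperplane dual to an edge of $\wX$ at $x$.
Let $K$ be a hyperplane at which they differ. Working in $\wX$, let $V_1,\dots,V_r$ be
a longest sequence of disjoint hyperplanes separating $x$ from $K$, listed starting
from $x$. If $r\ge1$, then $V_1$ is dual to an edge at $x$ by maximality. So $v$
chooses disjoint sides of $V_1$ and $K$. These hyperplanes are therefore close, and
$r\le R$.

Group the hyperplanes separating $x$ from $K$ by the length of a longest such sequence
ending at them. There are at most $R$ groups, and the hyperplanes in each group
pairwise cross. Hence $\dist(x,N(K))\le R\dim X$.

So $v$ differs from $x$ only at hyperplanes dual to edges in the ball of radius
$R\dim X+1$ about $x$ in $\wX$. Consequently $\dist(v,x)$ is uniformly bounded, and
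each $x$ arises from only finitely many $v$. It follows that $\wX'$ is locally finite
and has finitely many orbits of vertices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cubulating}\label{sec:cubulating}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Embedding the relator in a cube}
Let $\wY$ be the convex hull of $\ell$ in $\wX'$. Its vertices are those that choose
the side containing $\ell$ of every hyperplane other than the $H_i$. Let
$Y=\langle g\rangle\backslash\wY$, which comes with a local isometry $Y\to X'$.

A vertex $v$ of $\wY$ is determined by the set $I(v)$ of those $i$ for which it chooses
$H_i^+$. This set has finite symmetric difference with $\Z_{\le0}$. Let $\mu(v)$ be the
least integer not in $I(v)$. If $j-i>R$, then $H_j^+$ and $H_i^-$ are disjoint and
their hyperplanes are not close, so $j\in I(v)$ forces $i\in I(v)$. In terms of
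intervals of integers,
\begin{equation}\label{eq:window}
(-\infty,\mu(v))\ \subset\ I(v)\ \subset\ (-\infty,\mu(v)+R].
\end{equation}
In particular $Y$ has finitely many vertices.

Consider an edge of $\wY$ at $v$, dual to $H_i$. If $i>\mu(v)$, then the set $I$ of one
endpoint contains $i$ and omits $\mu(v)$. If $i<\mu(v)-1$, then the set $I$ of one
endpoint omits $i$ and contains $\mu(v)-1$. So $\mu(v)-R-1\le i\le\mu(v)+R$. Hence:
\begin{equation}\label{eq:adjacent}
\text{if edges of $\wY$ dual to $H_i$ and $H_j$ share a vertex, then } |i-j|\le 2R+1.
\end{equation}

\begin{lem}\label{lem:embed}
The complex $Y$ embeds as a subcomplex of the $n$-cube $Q=[0,1]^{\Z/n}$, with the
edges dual to $H_i$ running in direction $i \bmod n$.
\end{lem}

\begin{proof}
Fix a vertex $v_0\in\ell$. For a vertex $v$ of $\wY$, let the $r$th coordinate of
$\phi(v)$ be the parity of the number of $i\equiv r \pmod n$ in the symmetric difference
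$I(v)\triangle I(v_0)$. The set $I(gv_0)\triangle I(v_0)$ consists of $2n$ consecutive
integers, and $g$ shifts indices by $2n$, so $\phi(gv)=\phi(v)$. By
\eqref{eq:adjacent}, distinct edges at a vertex receive distinct directions. So
$\phi$ defines a combinatorial immersion $Y\to Q$, and it suffices to show that this
is injective on vertices.

Suppose $\phi(v)=\phi(w)$. After translating $w$ by a power of $g$, and perhaps
exchanging $v$ and $w$, we have $0\le\mu(w)-\mu(v)\le n$. The set
$J=I(v)\triangle I(w)$ has an even number of elements in each class modulo $n$, and it
lies in $[\mu(v),\mu(w)+R]$ by \eqref{eq:window}. Suppose $J$ is nonempty. Then
$\mu(w)+R-\mu(v)\ge n$. So $k=\mu(v)+R+1$ is less than $\mu(w)$, and $k\in J$ by
\eqref{eq:window}. But $k-n<\mu(v)$ and $k+n>\mu(w)+R$, so $k$ is the only element of
$J$ in its class. This is a contradiction, and $v=w$.
\end{proof}

\subsection{The link condition}
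Regard $Y$ as a subcomplex of $Q$, and attach $Q$ to $X'$ along $Y\to X'$:
\[
\bar X=X'\cup_Y Q .
\]
This is a cube complex containing $X'$. By van Kampen's theorem,
$\pi_1\bar X=G/\nclose{g}$. By Lemma~\ref{lem:thick}, it is compact if $X$ is. We
call a cube of $\bar X$, or a simplex of one of its links, \emph{old} if it comes from
$X'$, and \emph{new} otherwise.

\begin{prop}\label{prop:npc}
The complex $\bar X$ is nonpositively curved.
\end{prop}

\begin{proof}
The link of a new vertex of $\bar X$ is a simplex. Consider an old vertex $\bar v$, with
a lift $v\in\wX'$. Let $\Lambda$ be the link of $v$ in $\wX'$, with its vertices named by
the corresponding hyperplanes. The vertices of $Y$ that map to $\bar v$ correspond to
the cosets $f\langle g\rangle$ with $v\in f\wY$. For each such coset, let $\Lambda_f$ be
the link of $v$ in $f\wY$. It is the full subcomplex of $\Lambda$ on those vertices that
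cross $f\ell$. The link of $\bar v$ in $\bar X$ is obtained from $\Lambda$ by attaching,
along each $\Lambda_f$, a simplex $\Delta_f\supset\Lambda_f$, namely the link of the
corresponding corner of $Q$.

The complex $\Lambda_f$ is flag, and two of its vertices are non-adjacent exactly when
they form a far pair. Therefore:
\begin{equation}\label{eq:new}
\text{each new simplex of $\Delta_f$ contains a new vertex or a far pair of $f\ell$.}
\end{equation}
Such a vertex or pair lies in no old simplex, and in no $\Delta_{f'}$ for a different
coset. So simplices are determined by their vertices, and the link is simplicial.

Let $\sigma$ be a finite set of pairwise adjacent vertices of the link. If $\sigma$
contains a new vertex of some $\Delta_f$, then $\sigma\subset\Delta_f$, since that vertex
has no other neighbors. So assume all vertices of $\sigma$ are old. If all edges between
them are old too, then $\sigma$ spans a simplex of the flag complex $\Lambda$.

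Otherwise $\sigma$ contains a far pair, joined by an edge of some $\Delta_f$. Changing
the lift $v$, we may assume $f=1$, so the pair is $\{H_i,H_j\}$ with $|i-j|>R$. Suppose
some $K\in\sigma$ does not cross $\ell$. As $K$ is adjacent to $H_i$, these two
hyperplanes cross in $\wX$, or are close, or form a far pair. So either $H_i$ meets $K$
in $\wX$, or $H_i$ and $K$ both cross a line $f'\ell$. In the second case
$f'\notin\langle g\rangle$, since $K$ misses $\ell$, and so $f'\ell$ is a track. The same
holds for $H_j$. Thus $H_i$ and $H_j$ both meet a connected union of $K$ and at most two
further tracks, contradicting \eqref{SC}. Hence $\sigma\subset\Delta_1$, and the link is
flag.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quotient is a non-product}\label{sec:nonproduct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

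Let $\C$ be the universal cover of $\bar X$. Lift $\wX'\to\bar X$ to a map
$\pi\colon\wX'\to\C$, equivariant with respect to $G\to\bar G=G/\nclose{g}$.

\subsection{Convex subcomplexes that survive}

\begin{lem}\label{lem:survive}
Let $P$ be either $A$ or a geodesic of length at most $\rho$ in $\wX$. Then $\pi$ embeds
the convex hull $P'$ of $P$ in $\wX'$ as a convex subcomplex of $\C$.
\end{lem}

\begin{proof}
Every translate of $P$ is a track. So by \eqref{SC}, no two hyperplanes crossing $P'$
form a far pair. By \eqref{eq:new}, the links of $P'$ are therefore full subcomplexes of
the links of $\bar X$. That is, $P'\to\bar X$ is a local isometry.
\end{proof}

\subsection{No invariant product}

\begin{prop}\label{prop:nonproduct}
No $\bar G$-invariant convex subcomplex of $\C$ is a product of two unbounded cube
complexes.
\end{prop}

\begin{proof}
Let $(K_i)_{i\in\Z}$ be the hyperplanes of $\wX$ dual to the consecutive edges of $A$, and
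let $W_i$ be the hyperplanes of $\C$ dual to the images of these edges. By \eqref{SC},
each translate of $\ell$ crosses at most $R+1$ of the $K_i$, and in particular at most
$R+1$ members of the chain $(a^kU)$. So Lemma~\ref{lem:shadow} gives a constant $R'$ with
the following property.
\begin{itemize}
\item[$(*)$] If $K_i$ and $K_j$ both meet a connected union of at most three subsets of
$\wX$, each a hyperplane or a translate of $\ell$, then $|i-j|\le R'$.
\end{itemize}
In particular, for $|i-j|>R'$ the hyperplanes $K_i$ and $K_j$ do not cross in $\wX'$, so
$W_i$ and $W_j$ are disjoint by Lemma~\ref{lem:survive}. Hence the image of a power of $a$
carries a side of each $W_i$ properly into itself. It follows that every $W_i$ crosses
every nonempty invariant convex subcomplex of $\C$.

\smallskip
\textbf{A product gives a strip.}
Suppose there is an invariant convex product. Disjoint hyperplanes belong to the same
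factor, so all the $W_i$ belong to one factor. A hyperplane of the other factor crosses
all of them. Among the hyperplanes of $\C$ crossing all the $W_i$, choose $W$ with $N(W)$
nearest to $\pi(p)$. A hyperplane separating $\pi(p)$ from $N(W)$ is disjoint from $W$, so
it is not one of the $W_i$. It would therefore separate $\pi(A)$ from $W$, cross every
$W_i$, and be a nearer choice. So $W$ is dual to an edge at $\pi(p)$. This edge spans a
square with each adjacent edge of $\pi(A)$. Continuing in both directions, we obtain a
strip $A\times[0,1]\to\C$ extending $\pi|_A$.

\smallskip
\textbf{A strip contradicts $(*)$.}
Project the strip to $\bar X$, and call the edges $\{x\}\times[0,1]$ \emph{rungs}. An old
rung lifts to an edge of $\wX'$ at the vertex $x\in A$. We \emph{label} it by the
hyperplane dual to that edge. Cut the strip along all its old rungs. Each resulting
stretch is of one of two kinds.

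The first kind is a single old square. Its two rungs have the same label. This label
either crosses in $\wX$, or is close to, the hyperplane $K_i$ dual to the base of the
square.

The second kind consists of new squares joined along new rungs. It is thus a strip in $Q$
whose base is a path in $Y$, so the corresponding subpath of $A$ lies in a single translate
$f\wY$. Since $f^{-1}A$ is a track, the edges of this subpath are dual to hyperplanes
$fH_k$ whose indices differ by at most $R$. So the stretch is finite. Its two end rungs
are old, so they lie in $Y$ and have labels $fH_r$ and $fH_s$. They are parallel in $Q$,
so $r\equiv s\pmod n$. By \eqref{eq:adjacent},
\[
|r-s|\le(2R+1)+R+(2R+1)<n .
\]
So the two labels are again equal. This label crosses $f\ell$, as does each $K_i$ dual
to an edge of the base.

Thus all old rungs have the same label $K$. For every $i$, either $K$ crosses $K_i$ in
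$\wX$, or $K$ and $K_i$ cross a common translate of $\ell$. This contradicts $(*)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add to $S$ the commutator $[a,t]$, which is nontrivial by Lemma~\ref{lem:t}. Choose
$\rho\ge8$ with $\rho>1/\alpha$ and $\rho\ge\dist(p,sp)$ for all $s\in S$, and carry out
the construction. Let $\widetilde Z$ be the convex hull of $\ell$ in $\wX$, and let
$Z=\langle g\rangle\backslash\widetilde Z$. Then $Z\to X$ is a local isometry and
$\pi_1Z=\langle g\rangle$.

\eqref{main:sc} The complex $Z$ is compact, since $Z\subset Y\subset Q$. No nontrivial
power of $g$ preserves any $H_i$, so the immersed hyperplanes of $Z$ are copies of
hyperplanes of $\widetilde Z$, and are contractible. So $Z$ is a rank~$1$ pseudograph. Its
essential loops have length at least $2n$, because $g$ translates a line by $2n$. The
hyperplanes crossing a piece $\widetilde Z\cap f\widetilde Z$ or $\widetilde Z\cap N(W)$
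all meet the track $f\ell$ or $W$ respectively. By \eqref{SC}, the piece has diameter at
most $R+1\le 2n/\rho<2n\alpha$.

\eqref{main:npc} This is Proposition~\ref{prop:npc} together with the paragraph before it.

\eqref{main:survive} For $s\in S$, apply Lemma~\ref{lem:survive} to a geodesic from $p$ to
$sp$. It gives $\pi(sp)\ne\pi(p)$, so $s$ is nontrivial in $\bar G$.

\eqref{main:nonproduct} Since $[a,t]$ survives, $\bar G$ is not abelian. Now apply
Proposition~\ref{prop:nonproduct}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A fixed point at infinity}\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the non-compact case of Theorem~\ref{thm:intro} fails without its
assumption at infinity. Recall that the fundamental group of a nonpositively curved cube
complex is torsion-free.

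\begin{prop}\label{prop:example}
There is a locally finite $3$-dimensional non-product $X$ such that every proper quotient
of $\pi_1X$ is a torsion group.
\end{prop}

\begin{proof}
\textbf{The group.}
For $j\ge0$, let $F_j=\mathbb Q(\cos(2\pi/2^{j+2}))$, with ring of integers
$\mathcal O_j$. These totally real fields form a tower, and $F_j$ has degree $2^j$. Its
Galois group $(\Z/2^{j+2})^\times/\{\pm1\}$ is generated by $3$, and also by $5$, so both
primes are inert. Let $G_j$ be the group of Hamilton quaternions of norm $1$ that have
coefficients in $\mathcal O_j[\frac1{15}]$ and are congruent to $1$ modulo $7$. It is
torsion-free: if $\gamma\in G_j$ has finite order, then $(\tr\gamma-2)/7$ is an algebraic
integer with all conjugates in $[-\frac47,0]$, so it vanishes and $\gamma=1$.

The quaternions are definite at each real place and split at $3$ and $5$. We use two
classical facts about such $S$-arithmetic groups \cite[Ch.~I and VIII]{Margulis91}. First,
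$G_j$ is an irreducible cocompact lattice in
$\mathrm{SL}_2((F_j)_3)\times\mathrm{SL}_2((F_j)_5)$. So it acts freely and cocompactly on
the product $T_j\times T_j'$ of the Bruhat--Tits trees, which have valences $3^{2^j}+1$ and
$5^{2^j}+1$. Second, by Margulis's normal subgroup theorem, each normal subgroup of $G_j$ is
finite, hence trivial, or has finite index.

Let $G=\bigcup_jG_j$. A nontrivial normal subgroup of $G$ meets $G_j$ in a finite-index
subgroup for all large $j$. So every proper quotient of $G$ is a torsion group.

\smallskip
\textbf{The complex.}
The tower is unramified at $3$ and $5$, so there are equivariant inclusions of subtrees
$T_j\subset T_{j+1}$ and $T'_j\subset T'_{j+1}$. They induce local isometries
$X_j\to X_{j+1}$, where $X_j=G_j\backslash(T_j\times T_j')$. Let
$X=\bigcup_jX_j\times[j,j+1]$ be the mapping telescope. It is a locally finite
$3$-dimensional cube complex with $\pi_1X=G$. It is nonpositively curved, being a graph of
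nonpositively curved spaces whose attaching maps are local isometries.

The \emph{level} hyperplanes $f(T_j\times T_j')\times\{j+\frac12\}$ of $\wX$ are pairwise
disjoint. Every other hyperplane determines an edge $e$ of $\bigcup T_j$ or of
$\bigcup T_j'$. It can cross the level hyperplane just displayed only if $e$ lies in
$fT_j$ or $fT'_j$ respectively.

Suppose an invariant convex subcomplex of $\wX$ is a nontrivial product. As $G\ne G_j$ for
all $j$, the subcomplex does not lie in a single vertex space. So it is crossed by a
hyperplane of some level $j+\frac12$, and then by all translates of that hyperplane. Being
disjoint, these belong to one factor. A hyperplane of the other factor crosses all of them.
This gives an edge $e$, say of $\bigcup T_j$, with $Ge\subset T_j$. That is impossible,
since $G_{j+1}$ acts cocompactly on $T_{j+1}$, which is not contained in a bounded
neighborhood of $T_j$. As $G$ is not cyclic, $X$ is a non-product.
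\end{proof}

\end{document}
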